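\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\title{Service systems with on-demand agent invitations:\\ global stability and steady-state limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a service system in which a queue-length feedback scheme controls the number of pending agent invitations. Pang and Stolyar proved its stability and a fluid-scale limit interchange, for large arrival rates and under a restriction on the feedback gains. We remove both restrictions, and show that the stationary distribution is concentrated on the diffusion scale with a Bernstein-type tail bound.

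We work in the more general model of Nguyen and Stolyar, where agents may return after service and both queues have abandonment. We prove their conjecture that local stability of the fluid limits implies global stability, and give a necessary and sufficient condition for both properties. The Markov chain is stable for all parameter values and all arrival rates. Limit interchange holds on the fluid and diffusion scales whenever the fluid limits are locally stable, which is always so in the original model. Except possibly in a critical case with periodic trajectories, local stability is also necessary for diffusion-scale tightness.
\end{abstract}

\section{Introduction}

A contact center that relies on expensive specialists may prefer to invite them as demand arises. An invited agent responds after a random delay, so invitations must be issued ahead of the customers they will serve. Too few invitations make customers wait, and too many make agents wait.

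Pang and Stolyar \cite{PS} analyzed a feedback scheme for this problem, a stylized form of a scheme from an earlier patent. Let $X$ be the number of pending invitations and $Y$ the agent queue minus the customer queue. Informally, the scheme sets $X'=-\gamma Y'-\epsilon Y$, subject to $X\ge0$. Each invitation is accepted at rate $\beta$. Assuming
\begin{equation}\label{old}
\epsilon<\gamma^2\beta/4,
\end{equation}
Theorem 2 of \cite{PS} shows that the system is stable for all sufficiently large arrival rates, and that its fluid-scaled stationary distributions concentrate at the point with empty queues. Diffusion-scale limit interchange is stated there with a sketch of proof.

Nguyen and Stolyar \cite{NS1,NS2} extended the model to include returning agents and abandonment. The fluid limit then becomes a three-dimensional switched linear system with a reflecting boundary. They call it \emph{locally stable} if all trajectories converge to the equilibrium when the boundary is removed, and \emph{globally stable} if they do so with the boundary in place. They gave sufficient conditions for local stability and conjectured that it implies global stability.

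In this paper we prove that conjecture and characterize the stability region (Theorem~\ref{th1}). We then prove stability of the Markov chain for all parameters (Theorem~\ref{th2}), concentration of its stationary distribution (Theorem~\ref{th3}), and diffusion-scale limit interchange together with a converse (Theorem~\ref{th4}).

\subsection{Contributions and comparisons}

Our results compare with the earlier ones as follows.

1) For the model of \cite{PS}, neither \eqref{old} nor a large arrival rate is needed for stability. Convergence to a point mass is strengthened to a tail bound on the scale of the square root of the arrival rate, which is the exact scale of the fluctuations. Diffusion-scale limit interchange is proved in full, with convergence of all moments.

2) For the general model, \cite{NS1,NS2} prove fluid limit theorems and local stability results. The latter include all parameter values when agents never return. We obtain global stability, stochastic stability and steady-state limits.

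3) The sufficient conditions of \cite{NS1,NS2} yield a common quadratic Lyapunov function, and so imply that the two matrices of the switched system are Hurwitz. We show that the Hurwitz property alone, condition \eqref{H} below, gives global stability. (As we recall, its sufficiency for local stability was also suggested by Nguyen and Stolyar on numerical grounds.) This depends on the particular model, since a continuous matching of two stable linear systems in $\R^3$ can be unstable \cite{CFPT2}. We also settle the case where \eqref{H} fails.

As for techniques, half-maps and invariant cones are established tools for piecewise linear systems; see \cite{CFPT1,CFPT2}. Our main technical contribution is to show that the cycles of this system have two monotonicity properties, and that reflection reduces both of the quantities involved. The use of fluid dynamics near the equilibrium to obtain tightness on finer scales goes back at least to \cite{SY1,St}. That local instability can destroy diffusion-scale tightness was shown, for a different model, in \cite{SY2}.

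\subsection{Organization of the paper}

Section~\ref{sec-model} defines the model, and Section~\ref{sec-main} states the results. Theorems~\ref{th1}--\ref{th3} are proved in Section~\ref{sec-fluid}, and Theorem~\ref{th4} in Section~\ref{sec-diff}. Section~\ref{sec-ex} gives two examples, and Section~\ref{sec-disc} lists what remains open.

\subsection{Basic notation and conventions}

We write $x^\pm=\max\{\pm x,0\}$, $x\wedge y=\min\{x,y\}$, and $\|\cdot\|$ for the Euclidean norm. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on the fixed parameters of the model, but not on its scale. Relations involving derivatives of locally Lipschitz functions hold almost everywhere. When a time interval is understood, $[f]$ is the increment of $f$ over it and $\int f$ is the integral over it. A polynomial is \emph{Hurwitz} if all its roots have negative real parts.

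\section{Model and algorithm}\label{sec-model}

We use the model and the stylized scheme of \cite{NS2}. Customers arrive at rate $\Lambda>0$, and each pending invitation is accepted at rate $\beta>0$. Waiting customers and agents are matched at once, and each matched pair completes service at rate $\mu>0$. The agent then stays in the system with probability $\alpha\in[0,1)$. Waiting customers and agents abandon at rates $\delta\ge0$ and $\theta\ge0$, respectively. The feedback gains are $\gamma>0$ and $\epsilon>0$.

Let $N$ be the number of customers in the system, so that $Z=N-Y^-\ge 0$ of them are in service. The state $S=(X,Y,N)$ is a Markov chain with the following transitions.
\begin{center}
\begin{tabular}{lll}
event & rate & new state\\ \hline
customer arrival & $\Lambda$ & $(X+\Gamma,\;Y-1,\;N+1)$\\
acceptance & $\beta X$ & $((X-\Gamma)^+,\;Y+1,\;N)$\\
adjustment by the scheme & $\epsilon|Y|$ & $((X-\sgn Y)^+,\;Y,\;N)$\\
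completion, agent stays & $\alpha\mu Z$ & $((X-\Gamma)^+,\;Y+1,\;N-1)$\\
completion, agent leaves & $(1-\alpha)\mu Z$ & $(X,\;Y,\;N-1)$\\
customer abandonment & $\delta Y^-$ & $((X-\Gamma)^+,\;Y+1,\;N-1)$\\
agent abandonment & $\theta Y^+$ & $(X+\Gamma,\;Y-1,\;N)$
\end{tabular}
\end{center}
Here $\Gamma\in\{\lfloor\gamma\rfloor,\lceil\gamma\rceil\}$ has mean $\gamma$ and is drawn independently at each event. When $\alpha=\delta=\theta=0$, the pair $(Y,X)$ is exactly the process of \cite{PS} under its Scheme B.

The chain may have transient states. We call it \emph{stable} if it is non-explosive and has a single closed communicating class, which is positive recurrent and is reached in finite mean time from every state.

\section{Main Results}\label{sec-main}

Let $\Lambda=\lambda r$, with all other parameters fixed, and denote the process by $S^r$. Put
\[
s^*=(\lambda(1-\alpha)/\beta,\,0,\,\lambda/\mu),\qquad
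\bar S^r=r^{-1}(S^r-rs^*),\qquad \hat S^r=r^{-1/2}(S^r-rs^*).
\]
For $s=(x,y,n)$ define
\[
B(s)=\big(-\gamma u-\epsilon y,\;\; u,\;\; -\mu(n-y^-)-\delta y^-\big),\qquad
u=\beta x+\alpha\mu(n-y^-)+\delta y^--\theta y^+ .
\]
The field $B$ is Lipschitz and positively homogeneous. A \emph{free trajectory} is a solution of $s'=B(s)$. A \emph{fluid model} is a solution of
\[
s(t)=s(0)+\int_0^tB(s(\tau))\,d\tau+(L(t),0,0),\qquad x(t)\ge-\lambda(1-\alpha)/\beta,
\]
where $L$ is continuous and non-decreasing, $L(0)=0$, and $L$ increases only when $x$ is at its lower bound. The one-dimensional reflection map is Lipschitz, so fluid models exist, are unique, and depend continuously on the initial state. They are the fluid limits of \cite{PS,NS2}.

A \emph{cycle} is a piece of a free trajectory on an interval $[t_0,t_2]$ such that $n(t_0)\ge0$, $y(t_0)=y(t_2)=0$, and for some $t_1\in(t_0,t_2)$ we have $y<0$ on $(t_0,t_1)$ and $y>0$ on $(t_1,t_2)$. It is \emph{non-contracting} if $|x(t_2)|\ge|x(t_0)|$ and $|y'(t_2)|\ge|y'(t_0)|$. We also need the condition
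\begin{equation}\label{H}
\big(\beta\gamma+\delta+(1-\alpha)\mu\big)\big(\beta\epsilon+\beta\gamma\mu+(1-\alpha)\delta\mu\big)>\beta\epsilon\mu .
\end{equation}

\begin{thm}\label{th1}
The following are equivalent.
\begin{itemize}
\item[(a)] (Local stability.) Every free trajectory converges to $0$.
\item[(b)] (Uniform global stability.) There is $c>0$ and, for each $K$, a constant $C_K$ such that every fluid model with $\|s(0)\|\le K$ satisfies $\|s(t)\|\le C_Ke^{-ct}\|s(0)\|$ for all $t\ge0$.
\item[(c)] Condition \eqref{H} holds, or there is no non-contracting cycle.
\end{itemize}
\end{thm}

The implication (a)$\Rightarrow$(b) proves the conjecture of \cite{NS1,NS2}. If $\beta\gamma+\delta\ge\alpha\mu$, then \eqref{H} holds for every $\epsilon$. In particular it always holds in the model of \cite{PS}. When \eqref{H} fails, (c) is decided by locating the root of one increasing scalar function and checking one inequality; see Section~\ref{sec-pf1}.

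\begin{thm}\label{th2}
For all parameter values and every $\Lambda>0$, the chain $S$ is stable. In steady state, $\E e^{c\|S\|}\le\Lambda^{-1}e^{C(1+\Lambda)}$, where $c$ and $C$ do not depend on $\Lambda$.
\end{thm}

\begin{thm}\label{th3}
Suppose local stability holds. Then in steady state, for all $r\ge1$ and $z\ge0$,
\[
\pr\{\|S^r-rs^*\|>z\}\le C\exp\big(-c\min\{z^2/r,\,z\}\big).
\]
In particular, the stationary distributions of $\bar S^r$ converge to the point mass at $0$ as $r\to\infty$.
\end{thm}

The limit on the diffusion scale is the solution $\hat S=(\hat X,\hat Y,\hat N)$ of
\begin{equation}\label{sde}
d\hat S=B(\hat S)\,dt+d(W_0-\gamma W_1,\;W_1,\;W_2).
\end{equation}
Here $(W_1,W_2)$ is a driftless Brownian motion whose components have variance $2\lambda$ and covariance $-(1+\alpha)\lambda$ per unit time. The process $W_0$ is an independent driftless Brownian motion with variance $2\lambda\Var\Gamma$, so it vanishes for integer $\gamma$.

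\begin{thm}\label{th4}
(i) Suppose local stability holds. Then \eqref{sde} has a unique stationary distribution. As $r\to\infty$, the stationary distributions of $\hat S^r$ converge to it, together with all moments.

(ii) Suppose local stability fails and there is no non-constant periodic free trajectory. Then the stationary distributions of $\hat S^r$ are not tight along any sequence $r\to\infty$.
\end{thm}

\section{Fluid scale analysis}\label{sec-fluid}

We cut a trajectory into excursions of $y$ away from zero. Reflection can act only during positive excursions. Under \eqref{H}, quadratic estimates give convergence (Section~\ref{sec-models}). When \eqref{H} fails, negative excursions amplify the trajectory and positive ones damp it. The difficulty is that reflection suspends the feedback, and with it part of the damping. In Section~\ref{sec-cycles} we show that the boundary can be reached only after $y$ has passed its peak, and that from then on reflection only helps. Theorem~\ref{th2} is proved separately, by a drift argument.

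\subsection{Fluid models}\label{sec-models}

In Sections~\ref{sec-models}--\ref{sec-pf1} we choose the time unit so that $\mu=1$. Put
\begin{gather*}
g=\beta\gamma,\quad k=\beta\epsilon,\quad \nu=1-\alpha,\quad b=\alpha(1-\delta),\\
a=g+\theta,\quad a_1=k+g+\nu\delta,\quad a_2=g+\delta+\nu .
\end{gather*}
We use the variables $\xi=\beta x$, $m=\alpha n$ and $w=\xi+gy$. The constraint is $\xi\ge-\ell$ with $\ell=\lambda\nu$. We allow any $\ell\in(0,\infty]$, so that the word \emph{trajectory} covers both fluid models and free trajectories. The equations are
\begin{equation}\label{dyn}
\begin{gathered}
u=y'=\xi+m+(\delta-\alpha)y^--\theta y^+,\qquad m'=-m+by^-,\\
\xi'=-gu-ky+\psi,\qquad w'=-ky+\psi .
\end{gathered}
\end{equation}
Here $\psi\ge0$, and $\psi=0$ unless $\xi=-\ell$ and $\xi'=0$. In particular $|\xi'|\le|gu+ky|$, and $\xi'\le0$ wherever $gu+ky\ge0$. Note that $y\to0$ implies $n\to0$. Where $y>0$,
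\begin{equation}\label{pos}
u=w+m-ay,\qquad y''+ay'+ky=-m+\psi,\qquad m'=-m.
\end{equation}
Where $q:=-y>0$ and $\psi=0$, eliminating $m$ gives
\begin{equation}\label{neg}
q''+a_2q'+a_1q+w=0,\qquad w'=kq .
\end{equation}
The characteristic polynomial of \eqref{neg} is $z^3+a_2z^2+a_1z+k$. It is Hurwitz if and only if $a_1a_2>k$, which is \eqref{H}. Otherwise, as its coefficients are positive, it has one negative root and two non-real roots with non-negative real part.

\begin{lem}\label{lem-red}
If a trajectory does not converge to $0$, then $bm(t)>0$ for all large $t$, and $y$ has arbitrarily large zeros.
\end{lem}

\begin{proof}
We first prove convergence when $b=0$ or $y^-\in L^1$. Put $\vartheta=(\delta-\alpha)^+$ and write $u=u_0+f$, where
\[
u_0=\xi+\vartheta y^--\theta y^+,\qquad f=m-(\alpha-\delta)^+y^- .
\]
Then $f\in L^1$; here we use that $b=0$ implies $\alpha\le\delta$. The function $V=\xi^2+(k+g\theta)(y^+)^2+(k+g\vartheta)(y^-)^2$ satisfies
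\[
\tfrac12V'=-gu_0^2-k\theta(y^+)^2-k\vartheta(y^-)^2+\xi\psi+f(ky-gu_0).
\]
Since $\xi\psi\le0$, we get $V'\le C|f|\sqrt V$. So $V$ is bounded, and then $u_0\in L^2$ and $\psi\in L^1$. As $u_0$ is Lipschitz, $u_0\to0$. The oscillation of $y$ on $[t,t+1]$ therefore tends to $0$, and so does that of $\xi=u_0-\vartheta y^-+\theta y^+$. Integrating the equation for $\xi$ gives $\int_t^{t+1}y\to0$. Hence $y\to0$ and $\xi\to0$.

Now let $b\ne0$ and $y^-\notin L^1$. Since $(e^tm)'=be^ty^-$, eventually $bm>0$. If the zeros of $y$ were bounded, then eventually $y<0$. Then $\xi\ge w\to\infty$, so eventually \eqref{neg} holds. A positive solution $q$ of \eqref{neg} cannot contain an undamped oscillatory mode, so it decays exponentially. This contradicts $y^-\notin L^1$.
\end{proof}

After a time shift, it remains to treat \emph{oscillating} trajectories: those with $bm>0$ at all times and with arbitrarily large zeros of $y$. Near a time where $y=u=0$, the derivative $u'$ is close to $-m\ne0$. So the zeros are isolated, and they divide time into positive and negative \emph{excursions}. If $m>0$, a zero with $u=0$ is a strict local maximum of $y$, so $u\ne0$ at both ends of a positive excursion.

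\begin{lem}\label{lem-exc}
(i) On a negative excursion, $w$ increases and $\psi=0$.

(ii) On a positive excursion with $m>0$, the function $u$ has one zero (the peak), and
\begin{equation}\label{exc}
[u^2]\le-2\int my,\qquad [\xi^2]\le2k\int my .
\end{equation}
Moreover, $\|(\xi,y,m)\|$ is at most $C$ times its value at the start of the excursion.
\end{lem}

\begin{proof}
(i) We have $w'\ge kq>0$. So $\xi=w+gq$ exceeds its initial value, which is at least $-\ell$.

(ii) Put $v=\xi-\theta y=u-m$, so that
\[
v'=\xi'-\theta u=-au-ky+\psi,\qquad u'=v'-m .
\]
Near any interior time with $u\ge0$ we have $\xi'\le0$ and $u'<0$. Hence $u$ has one zero. Since $\int mu=\int my$, we have $[u^2]/2=\int uv'-\int my$. For the first inequality we must show $\int uv'\le0$.

Before the peak $\xi$ is non-increasing. If $\xi>-\ell$ at the peak, then $u\psi\le0$ throughout, and $\int uv'=-a\int u^2+\int u\psi\le0$.

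Suppose $\xi=-\ell$ at the peak. Before the peak $v'\le0$, and we claim that $v'\ge0$ after it. On the set $\{\xi=-\ell\}$ we then have $v'=-\theta u\ge0$. Each interval of the complement begins at a time where $gu+ky\le0$, and hence $au+ky\le0$. On that interval $v'=-au-ky$ and $v''=-av'+am-ku\ge-av'$, so $v'\ge0$. Thus $uv'\le0$ throughout.

For the second inequality let $E=ky^2+(w^-)^2+(v^+)^2$, which equals $\xi^2$ at both ends. Where $v>0$ we have $\xi>0$ and $u>0$, so $v'\le-ky$. Also $w'\ge-ky$ and $v\le w$. Therefore
\[
\tfrac12E'\le ky(v+m+w^--v^+)=ky(m+w^--v^-)\le kmy .
\]
This proves \eqref{exc}. It also shows that $E$ never exceeds the initial value of $\xi^2+ku^2$. The last claim follows, because $-w^--gy\le\xi\le v^++\theta y$ and $m$ decreases.
\end{proof}

\begin{lem}\label{lem-H}
Under \eqref{H}, every trajectory converges to $0$.
\end{lem}

\begin{proof}
Consider an oscillating trajectory. We use the following observation.

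$(*)$ \emph{If the trajectory is bounded and $y^-\to0$, then it tends to $0$ along the zeros of $y$.}

Indeed, $m\to0$, and $u$ is Lipschitz with some constant $C$. If $y(t)=0$, then $y(t-u(t)/C)\le-u(t)^2/(2C)$. So $u$ and $\xi=u-m$ tend to $0$ along the zeros.

Suppose $b<0$, so that $m<0$. Define the continuous function
\[
V=\frac{km^2}{|b|}+\begin{cases}w^2+ky^2,& y\le0,\\ \xi^2+(k+g\theta)y^2-2gmy,& y\ge0.\end{cases}
\]
It is comparable to $\|(\xi,y,m)\|^2$. Where $y>0$,
\[
\tfrac12V'=-gu^2-k\theta y^2+(k+g)my-km^2/|b|+\xi\psi\le0 .
\]
Where $y<0$ we have $w\psi\le0$, and so
\[
\tfrac1{2k}V'\le-(g+\delta-\alpha)y^2+2my-m^2/|b|\le-(g+\nu\delta)y^2 .
\]
Thus the trajectory is bounded and $y^-\in L^2$, which gives $y^-\to0$. By $(*)$, the non-increasing function $V$ tends to $0$.

Suppose $b>0$, so that $m>0$. On a negative excursion, multiply \eqref{neg} by $q'$ and by $q$, and integrate. With $I=\int q'^2$ and $J=\int q^2$ this gives
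\[
[u^2]/2=-a_2I+kJ,\qquad [\xi^2]/(2k)=I-a_1J .
\]
By \eqref{H} and $a_1>k$, there is $\kappa$ with $k/a_1<\kappa<\min\{1,a_2\}$. Then
\[
[ku^2+\kappa\xi^2]=-2k\big((a_2-\kappa)I+(\kappa a_1-k)J\big)\le-c(I+J).
\]
On a positive excursion $[ku^2+\kappa\xi^2]\le0$ by \eqref{exc}. So the trajectory is bounded along the zeros of $y$, and $I+J$ is summable over the negative excursions. Since $\max q^2\le I+J$, we get $y^-\to0$ and $m\to0$. By Lemma~\ref{lem-exc} the whole trajectory is bounded. By $(*)$ and Lemma~\ref{lem-exc} again, it converges to $0$.
\end{proof}

\subsection{Cycles when the Hurwitz condition fails}\label{sec-cycles}

In this section $a_1a_2\le k$. Then $a_2<1$, that is, $g+\delta<\alpha$, and so $b>0$. Denote the characteristic roots of \eqref{neg} by $-\rho$ and $\sigma\pm i\omega$, with $\rho,\omega>0$ and $\sigma\ge0$. Let $\Omega^2=\sigma^2+\omega^2$. Comparing coefficients gives
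\[
\rho=2\sigma+g+\delta+\nu,\qquad k=\rho\Omega^2,\qquad (1-\rho)\Omega^2=g+\nu\delta+2\sigma\rho .
\]
Consequently
\begin{equation}\label{roots}
g+2\sigma<\rho<1,\qquad g+2\sigma\rho\le(1-\rho)\Omega^2\le\rho .
\end{equation}

\medskip\noindent\textbf{Negative excursions.}
Start a free trajectory from $y=0$, $u=-p$, $\xi=-A$, where $A>0$ and $j:=p/A\in[0,1]$. Thus $m=A-p\ge0$. By \eqref{neg}, $q''(0)=A-a_2p>0$, and while $q>0$,
\[
q''-2\sigma q'+\Omega^2q=F,\qquad F:=-w-\rho q'+2\sigma\rho q=(A-\rho p)e^{-\rho t}>0 .
\]
Since $q(0)=0$, the oscillatory part of $q$ is non-zero, so the excursion ends in finite time. Multiplying by $q'$ gives $[u^2]/2=2\sigma\int q'^2+\rho\int Fq>0$. So the final value of $u$ exceeds $p$. In particular the final zero is simple, and the duration and final state depend continuously on $(p,A)$.

Rescale the excursion so that it ends with $u=1$, and let $\chi$ be the final value of $\xi$. The final value of $F$ is $\rho-\chi$, so $\chi<\rho$. The map $j\mapsto\chi$ is continuous, and it is injective by backward uniqueness. It therefore maps $[0,1]$ homeomorphically onto an interval $\cI=[\chi_0,\chi_1]$.

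For $\chi\in\cI$, let $P_-(\chi)<1$ and $A_-(\chi)$ be the rescaled values of $p$ and $A$, and let $T_-(\chi)$ be the duration. The time-reversed excursion $\tilde q(t)=q(T_--t)$ has $\tilde q'(0)=1$ and $\tilde q''(0)=a_2-\chi$. Hence
\begin{equation}\label{back}
\tilde q=H'-\chi H,\qquad H(t)=\int_0^te^{\rho(t-\tau)-\sigma\tau}\,\frac{\sin\omega\tau}{\omega}\,d\tau,\qquad A_-=k\int_0^{T_-}\tilde q-\chi .
\end{equation}
Since $(e^{-\chi t}H)'=e^{-\chi t}\tilde q$, we have $H>0$ on $(0,T_-]$. Since $\chi<\rho$,
\begin{equation}\label{qlow}
\tilde q(t)>H'(t)-\rho H(t)=e^{-\sigma t}\sin(\omega t)/\omega\quad\text{on }(0,\pi/\omega],\qquad\text{so }T_->\pi/\omega .
\end{equation}

\medskip\noindent\textbf{Positive excursions.}
For $\chi<1$, start a free trajectory from $y=0$, $u=1$, $\xi=\chi$. Let $T_+(\chi)\le\infty$ be the next zero of $y$. Up to that time $m=(1-\chi)e^{-t}$ and, by \eqref{pos},
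\begin{equation}\label{forw}
y=G'+\chi G,\qquad\text{where}\quad G''+aG'+kG=e^{-t},\quad G(0)=G'(0)=0 .
\end{equation}
Since $(e^{\chi t}G)'=e^{\chi t}y$, we have $G(t)>0$ for $0<t\le T_+$. Let $P_+(\chi)$ and $A_+(\chi)$ be the values of $-u$ and $-\xi$ at $T_+$. If $T_+<\infty$, then $0<P_+<A_+$. If $T_+=\infty$, the trajectory tends to $0$ and we put $P_+=A_+=0$. In both cases
\begin{equation}\label{Aplus}
A_+=k\int_0^{T_+}y-\chi .
\end{equation}
The functions $P_+$ and $A_+$ are continuous, because a finite $T_+$ is a simple zero and $G$ decays exponentially with its derivatives.

Up to scaling, a cycle is thus given by a point $\chi\in\cI$ with $T_+<\infty$. It takes $(P_-,A_-)$ to $(P_+,A_+)$, and it is non-contracting when $P_+\ge P_-$ and $A_+\ge A_-$.

\begin{lem}\label{lem-A}
(i) Where $P_->0$,
\begin{equation}\label{dPm}
dP_-/d\chi\ge\max\{\rho,\;\chi+1-\rho\}\,H(T_-).
\end{equation}
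(ii) The functions $j=P_-/A_-$ and $A_+-A_-$ are strictly increasing on $\cI$.

(iii) Suppose $A_+\ge A_-$ somewhere on $\cI$. Then $T_+<\infty$ on $\cI$, and $\Phi:P_-/A_-\mapsto P_+/A_+$ is a continuous increasing map from $[0,1]$ into $(0,1)$.
\end{lem}

\begin{proof}
(i) Differentiating $\tilde q(T_-)=0$ gives $dT_-/d\chi=-H(T_-)/P_-$. At $T_-$ we have $\tilde q'=-P_-$, $H'=\chi H$ and $\tilde q''=A_--a_2P_-$. Hence
\[
dP_-/d\chi=(\chi+A_-/P_--a_2)\,H(T_-).
\]
Since $a_2\le\rho$, the first factor is at least $\chi+1-\rho$. It also equals $2\rho-a_2+F(0)/P_--F(T_-)$. This is at least $\rho$, because $F$ is positive and decreasing and $P_-<1$.

(ii) By \eqref{back} and the positivity of $H$, the area $\int_0^{T_-}\tilde q$ decreases in $\chi$. So $A_-$ decreases, while $P_-$ increases by (i). By \eqref{forw} and the positivity of $G$, the time $T_+$ is non-decreasing in $\chi$ and $\int_0^{T_+}y$ is strictly increasing. It remains to note that $A_+-A_-=k\int_0^{T_+}y-k\int_0^{T_-}\tilde q$.

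(iii) By (ii), $A_+(\chi_1)>0$. So $T_+<\infty$ on $(-\infty,\chi_1]$. On this half-line $P_+/A_+$ is positive, continuous, and injective by backward uniqueness. It tends to $0$ as $\chi\to-\infty$, because $P_+\le1$ by \eqref{exc} and $A_+\ge-\chi$ by \eqref{Aplus}. Hence it is increasing.
\end{proof}

In the situation of (iii), let $\chi_c$ be the least point of $\cI$ at which $A_+\ge A_-$, and let $j_c$ be the corresponding value of $j$.

\begin{lem}\label{lem-P}
The function $P_+-P_-$ is non-increasing on $[\chi_c,\chi_1]$.
\end{lem}

\begin{proof}
Write $T=T_+$. We have $dT/d\chi=G(T)/P_+$ and $y''(T)=aP_+-m(T)$. With $\mathcal W=y'G'-y''G$, it follows that
\begin{equation}\label{dPp}
\frac{dP_+}{d\chi}=\frac{\mathcal W(T)}{P_+}=\Big(\chi+\frac{m(T)}{P_+}-a\Big)G(T).
\end{equation}

\emph{The case $a\ge1$.} We have $\mathcal W(0)=0$ and $\mathcal W'=-a\mathcal W+e^{-t}y'-mG$. Integration by parts gives
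\[
e^{aT}\mathcal W(T)=\int_0^Te^{(a-1)t}\big((1-a)y-(1-\chi)G\big)\,dt<0 .
\]
So $P_+$ decreases, while $P_-$ increases.

\emph{The case $a<1$.} The function $z=e^ty$ solves $z''+(a-2)z'+(1-a+k)z=\chi-1$. Multiplying by $z'$ gives $[z'^2]\ge0$, that is, $P_+\ge e^{-T}$. Hence
\begin{equation}\label{mP}
m(T)\le(1-\chi)P_+,\qquad\text{and so}\qquad dP_+/d\chi\le G(T).
\end{equation}

We next bound $G(T)$. The set of $\chi$ with $T<\infty$ is a half-line. It contains $0$, since $G$ is initially positive and tends to $0$. On it, $dG(T)/d\chi=-\chi G(T)^2/P_+$, so $G(T)$ is largest at $\chi=0$. At that point $A_+=kG(T)$ by \eqref{Aplus}, $A_+=P_++m(T)\le2P_+$ by \eqref{mP}, and $kP_+^2+A_+^2\le k$ by \eqref{exc}. Also $k\le\rho^2/(1-\rho)$ by \eqref{roots}. Therefore, whenever $T<\infty$,
\begin{equation}\label{Gup}
kG(T)\le\frac2{\sqrt{1+4/k}}\le\frac{2\rho}{2-\rho}\le\frac{2\rho}{1+\zeta},\qquad \zeta:=\min\{\rho,1-\rho\}.
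\end{equation}
On the other hand, Jensen's inequality for the weight $\sin\omega\tau$ in \eqref{back}, together with \eqref{roots}, gives
\begin{equation}\label{Hlow}
kH(\pi/\omega)\ge\frac{2k}{\omega^2}\,e^{(\rho-\sigma)\pi/(2\omega)}\ge2\rho\,e^{\frac\pi4\sqrt{\rho(1-\rho)}}\ge2\rho\big(1+\tfrac23\zeta\big).
\end{equation}
If $\chi\in\cI$ and $\chi\le0$, these bounds yield
\[
\int_0^{T}y\le G(T)<H(\pi/\omega)\le\int_0^{T_-}\tilde q ,
\]
so that $A_+<A_-$. Hence $\chi_c>0$. For $\chi\ge\chi_c$ the function $H$ then increases on $[0,T_-]$, because $H'=\tilde q+\chi H$. By \eqref{dPm} and \eqref{mP}--\eqref{Hlow},
\[
k\frac{dP_-}{d\chi}\ge2\rho(1-\zeta)\big(1+\tfrac23\zeta\big)\ge\frac{2\rho}{1+\zeta}\ge k\frac{dP_+}{d\chi}.
\]
The middle inequality holds because $(1-\zeta^2)(1+\tfrac23\zeta)-1=\tfrac13\zeta(1-2\zeta)(2+\zeta)\ge0$.
\end{proof}

We now bring back the boundary.

\begin{lem}\label{lem-refl}
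Consider a negative excursion of an oscillating trajectory and the positive excursion that follows it. Rescale the trajectory, and $\ell$ with it, so that $u=1$ at their common endpoint, and let $\chi\in\cI$ be the value of $\xi$ there. Then at the end of the positive excursion, $-u\le P_+(\chi)$ and $-\xi\le A_+(\chi)$.
\end{lem}

\begin{proof}
The negative excursion is free by Lemma~\ref{lem-exc}, and $A_-\le\ell$. Take the common endpoint as time $0$.

\emph{Step 1: along the free positive excursion, $\xi>-A_-$ as long as $u\ge0$.} Put
\[
h=1-g/\rho\in(0,1),\qquad \tau=\pi\sigma/\omega,\qquad R=\rho/(1-\rho).
\]
By \eqref{roots}, $\Omega^2\le R$ and $\rho\ge2\sigma/h$. Also $\Omega^2\ge\rho^2(1-h)+2\sigma\rho\ge4\sigma^2/h^2$. So $\sigma\le h\Omega/2$, $\omega\ge\sqrt3\,\Omega/2$ and $\tau\le4\sigma/\Omega$. Since $2\rho\le\sqrt R$, we get
\begin{equation}\label{tau}
\tau\le2h,\qquad \Omega\tau\le2\rho h\le h\sqrt R .
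\end{equation}
Integrating \eqref{qlow} gives
\begin{equation}\label{Alow}
\chi+A_-\ge\rho(1+e^{-\tau})\ge\rho(1+e^{-2h}).
\end{equation}

Suppose that $\xi(t)=-A_-$ for some $t>0$, with $u\ge0$ on $[0,t]$. Then $m(t)=u(t)-\xi(t)+\theta y(t)\ge A_-$, so $(1-\chi)e^{-t}\ge\rho-\chi+\rho e^{-\tau}$. As $\chi<\rho$, this implies $(1-\rho)e^{-t}\ge\rho e^{-\tau}$, or $t\le\tau-\log R$. We deduce that
\begin{equation}\label{tb}
gt\le1-h,\qquad \Omega t\le2e^{h/2-1}.
\end{equation}
The first bound holds because $t\le2+(1/R-1)=1/\rho$. For the second, if $R\le1$, then \eqref{tau} gives $\Omega t\le\sqrt R\,(h-\log R)$, whose maximum over $R>0$ is $2e^{h/2-1}$. If $R>1$, then $t\le\tau(1-\frac12\log R)\le\tau/\sqrt R$, and so $\Omega t\le h\le2e^{h/2-1}$.

On $[0,t]$ we have $u\le1$ and $w\le\chi<\rho$. By \eqref{pos}, $y'(t')+gy(t')\le\rho+(1-\rho)e^{-t'}$ for $t'\le t$. Solving this inequality and using \eqref{tb},
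\[
gy(t)\le\rho-\frac{\rho-g}{1-g}e^{-gt}-\frac{g(1-\rho)}{1-g}e^{-t}\le\rho\,(1-he^{h-1}).
\]
Also $k\int_0^ty\le\rho(\Omega t)^2/2\le2\rho e^{h-2}$. Therefore
\[
\chi+A_-=\chi-\xi(t)=gy(t)+k\int_0^ty\le\rho\,(1-he^{h-1}+2e^{h-2}).
\]
Together with \eqref{Alow}, this gives $h+e^{1-3h}\le2/e$. But the minimum of the left side is $(2+\log3)/3>1$, a contradiction.

\emph{Step 2: comparison after the peak.} The given trajectory agrees with the free one until $\xi$ first equals $-\ell$. If this does not happen within the excursion, there is nothing to prove. Otherwise, by Step 1, it happens when $u<0$. From then on $y$ decreases strictly to $0$ along both trajectories. Use $z=-y$ as the independent variable and put $p=-u>0$. By \eqref{pos},
\[
\frac{dp}{dz}=\frac{ky+m-\psi}{p}-a,\qquad \frac{dm}{dz}=-\frac mp,
\]
with $\psi=0$ for the free trajectory. The first right side increases in $m$, and the second increases in $p$. Let $\Delta p$ and $\Delta m$ be the given values minus the free values at the same level $y$. Since $\psi\ge0$, the function $D=(\Delta p)^++(\Delta m)^+$ satisfies $dD/dz\le CD$ on each compact range of positive levels. It starts at $0$, so it vanishes. Let $y\downarrow0$, and recall that $-\xi=p+m$ when $y=0$.
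\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{sec-pf1}

Suppose first that all trajectories converge to $0$, for every $\ell\in(0,\infty]$. We show that (b) holds. By continuity and compactness, there is a finite set of positive times such that every free trajectory starting on the unit sphere has norm below $1/2$ at one of them. By homogeneity and iteration, free trajectories satisfy $\|s(t)\|\le Ce^{-ct}\|s(0)\|$. So fluid models starting in a small open ball never meet the boundary, and they obey the same bound. By continuity and compactness again, fluid models with $\|s(0)\|\le K$ enter this ball within a bounded time. Until then $\|s(t)\|\le C_K\|s(0)\|$ by Gronwall's inequality. This gives (b).

Next, (b) implies (a), because fluid models starting near $0$ are then free and $B$ is homogeneous.

If \eqref{H} holds, then (a), (b) and (c) all hold, by Lemma~\ref{lem-H}. If \eqref{H} fails, exactly one of the following cases occurs:
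\[
\begin{array}{ll}
\text{1. } A_+<A_- \text{ on all of }\cI; \qquad & \text{2. } P_+(\chi_c)<P_-(\chi_c);\\[2pt]
\text{3. } P_+(\chi_c)=P_-(\chi_c); & \text{4. } P_+(\chi_c)>P_-(\chi_c).
\end{array}
\]
By Lemmas~\ref{lem-A} and~\ref{lem-P}, (c) holds in cases 1 and 2 and fails in cases 3 and 4. We show that all trajectories converge in the first two cases, and that (a) fails in the last two.

\emph{Cases 1 and 2.} We find a homogeneous function $\Psi(p,A)$, non-decreasing in both arguments, with
\begin{equation}\label{contr}
\Psi(P_+,A_+)<\Psi(P_-,A_-)\quad\text{on }\cI .
\end{equation}
In case 1 take $\Psi=A$.

In case 2, Lemma~\ref{lem-P} gives $P_+<P_-$ for $j\ge j_c$, and hence $\Phi(j)<j$ for such $j$. So the largest fixed point $j_*$ of $\Phi$ lies in $(0,j_c)$. Take $\Psi=\max\{p,j_*A\}$. If $j\le j_*$, then $\Phi(j)\le j_*$, and \eqref{contr} reads $A_+<A_-$. This holds because $j<j_c$. If $j>j_*$, then $j_*\le\Phi(j)<j$, and \eqref{contr} reads $P_+<P_-$. We have seen this for $j\ge j_c$. For $j<j_c$ it follows from $P_+=\Phi(j)A_+<jA_-$.

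By compactness, the ratio of the two sides of \eqref{contr} is at most some $\kappa<1$. Now take an oscillating trajectory, and let $(p_i,A_i)$ be the values of $(-u,-\xi)$ at the start of its $i$th negative excursion. Lemma~\ref{lem-refl} gives $\Psi(p_{i+1},A_{i+1})\le\kappa\Psi(p_i,A_i)$, so $A_i\to0$. Negative excursions have bounded duration, and positive ones are controlled by Lemma~\ref{lem-exc}(ii). So the trajectory converges to $0$. By Lemma~\ref{lem-red}, every trajectory does.

\emph{Case 3.} Here $P_-(\chi_c)>0$, so $\chi_c>\chi_0$ and $A_+(\chi_c)=A_-(\chi_c)$. The cycle closes up into a non-constant periodic free trajectory.

\emph{Case 4.} Either $j_c=0$, or $A_+=A_-$ at $\chi_c$. In both situations $j_c<\Phi(j_c)<1$. So for $j_1$ slightly larger than $j_c$,
\begin{equation}\label{expand}
\Phi([j_1,1])\subset(j_1,1),\qquad \min_{j\in[j_1,1]}A_+/A_->1 .
\end{equation}
A free trajectory starting with $j\in[j_1,1]$ is then unbounded. \hfill$\Box$

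\subsection{Proof of Theorem~\ref{th2}}

We return to the notation of Section~\ref{sec-model}. The delicate states have $X=0$ and $Y$ large, since there $Y$ may decrease only at rate $\Lambda$. To handle them, we compare the drift with the rate of those events that actually change the state,
\[
\mathcal R=\Lambda+\beta X+\mu Z+(\delta+\epsilon)Y^-+\theta Y^++\epsilon Y^+\bone_{\{X>0\}} .
\]
For constants $\eta>0$ and $M\ge1$, and with $\kappa=(1+\alpha)/2$, define
\[
Q=(Y^+)^2+\frac{(\epsilon+\gamma\delta)(Y^-)^2+\beta X^2}{\epsilon+\gamma\theta}+2\eta XY,\qquad U=\sqrt{M^2+Q},\qquad V=U+\kappa N .
\]
Let $f=(f_1,f_2)$ be the planar field with $f_2=\beta X+\delta Y^--\theta Y^+$ and $f_1=-\gamma f_2-\epsilon Y$. Then
\[
\tfrac12\nabla Q\cdot f=-\frac{\gamma f_2^2+\epsilon\delta(Y^-)^2+\epsilon\theta(Y^+)^2}{\epsilon+\gamma\theta}+\eta\,(Xf_2-\gamma Yf_2-\epsilon Y^2).
\]
Note that $|X|\le C(|f_2|+|Y|)$. Also, for small $\eta$ and $X\ge0$, the partial derivatives of $U$ satisfy $U_Y\le1+C\eta$ and $U_X\ge-C\eta$, uniformly in $M$. We can therefore fix $\eta$ so small that $Q\ge c(X^2+Y^2)$, $1-\gamma\eta>\kappa$, and
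\begin{equation}\label{Q}
\nabla Q\cdot f\le-c(X^2+Y^2),\qquad \alpha(U_Y-\gamma'U_X)\le\kappa-c\quad\text{for all }\gamma'\in[0,\gamma].
\end{equation}
Moreover, $\nabla U$ is bounded by $C$ and has Lipschitz constant at most $C/M$. Until $M$ is chosen, no constant depends on it.

Since $\E(\Gamma\wedge X)=\gamma\wedge X$, the first-order part of the drift of $V$ is
\begin{align*}
\mathcal D={}&\big(U_Y-(\gamma\wedge X)U_X\big)(\beta X+\alpha\mu Z+\delta Y^-)-(U_Y-\gamma U_X)(\Lambda+\theta Y^+)\\
&+\epsilon U_X\big(Y^--Y^+\bone_{\{X>0\}}\big)+\kappa(\Lambda-\mu Z-\delta Y^-).
\end{align*}
By \eqref{Q}, the terms containing $Z$ add up to at most $-cZ$. We claim that for some $K$,
\begin{equation}\label{drift}
\mathcal D\le-c\,\mathcal R\qquad\text{whenever }\|S\|\ge K(M+\Lambda).
\end{equation}
We choose a small $\eta_0$, then a large $K_0$, and then $K$, according to three cases.

(1) Let $\|(X,Y)\|\ge K_0(M+\Lambda)$ and $X\le\eta_0Y$. As $\eta_0\to0$ and $K_0\to\infty$, the gradient $(U_X,U_Y)$ tends uniformly to $(\eta,1)$ on this region. So we may assume $U_X\ge\eta/2$, $U_Y\le2$ and $U_Y-\gamma U_X\ge\kappa+c$. Then
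\[
\mathcal D\le-c(Z+\Lambda+\theta Y)+2\beta X-\tfrac12\eta\epsilon Y\bone_{\{X>0\}},
\]
which is at most $-c\mathcal R$ for small $\eta_0$.

(2) Let $\|(X,Y)\|\ge K_0(M+\Lambda)$ and $X>\eta_0Y$. The terms containing neither $Z$ nor $\Lambda$ add up to at most
\[
\nabla U\cdot f+U_X\big((\gamma-X)^+(\beta X+\delta Y^-)+\epsilon Y^+\bone_{\{X=0\}}\big).
\]
The second term vanishes if $X\ge\gamma$. If $X<\gamma$ and $K_0$ is large, then $Y$ is large and negative, so $U_X<0$ and the term is non-positive. By \eqref{Q}, $\mathcal D\le-c(Z+\|(X,Y)\|)+C\Lambda$. This is at most $-c\mathcal R$ for large $K_0$.

(3) Let $\|(X,Y)\|<K_0(M+\Lambda)$. Then $\mathcal D\le-cZ+C(M+\Lambda)$ and $\mathcal R\le\mu Z+C(M+\Lambda)$. For large $K$ the terms in $Z$ dominate, and \eqref{drift} follows.

Let $\mathcal G$ be the generator. The jumps are bounded, so for $0<\vartheta\le1$,
\[
\mathcal Ge^{\vartheta V}\le\vartheta e^{\vartheta V}\big(\mathcal D+C(M^{-1}+\vartheta)\mathcal R\big).
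\]
Fix $M$ large and $\vartheta$ small. By \eqref{drift} and $\mathcal R\ge\Lambda$, in every state
\[
\mathcal Ge^{\vartheta V}\le-c\Lambda e^{\vartheta V}+e^{C(1+\Lambda)} .
\]
Since $V\ge c\|S\|$, the Foster--Lyapunov criteria \cite{MT} apply. The chain is non-explosive, it enters a fixed finite set in finite mean time from every state, and any stationary distribution satisfies $\E e^{\vartheta V}\le e^{C(1+\Lambda)}/(c\Lambda)$.

Finally, $(0,1,0)$ is accessible from every state. Use arrivals to make $Y<0$, adjustments to make $X$ large, acceptances until $Y=1$, adjustments until $X=0$, and completions with leaving agents until $N=0$. Stability follows. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th3}}

Taking positive parts in the transitions of $X$ is the same as applying the reflection map to the sum of the untruncated increments. Hence
\begin{equation}\label{mart}
\bar S^r(t)=\bar S^r(0)+\int_0^tB(\bar S^r(\tau))\,d\tau+\bar M^r(t)+(\bar L^r(t),0,0),
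\end{equation}
where $\bar L^r$ is the reflection term and $\bar M^r$ is a local martingale with jumps at most $C/r$. Let $s$ be the fluid model with $s(0)=\bar S^r(0)$. The Lipschitz properties of $B$ and of the reflection map give
\begin{equation}\label{dev}
\sup_{[0,t]}\|\bar S^r-s\|\le C_T\sup_{[0,t]}\|\bar M^r\|,\qquad t\le T .
\end{equation}

Take $\bar S^r$ stationary, and let $\pi_r(z)=\pr\{\|\bar S^r(0)\|>z\}$. By Theorem~\ref{th2}, there is $K$ such that
\begin{equation}\label{far}
\pi_r(z)\le e^{-crz}\qquad\text{for } z\ge K,\ r\ge1 .
\end{equation}
By Theorem~\ref{th1}, there is $T$ such that $\|s(T)\|\le\|s(0)\|/4$ whenever $\|s(0)\|\le2K$.

Let $0<z\le K$, and condition on an initial state of norm at most $2z$. By \eqref{dev}, $\|\bar S^r(T)\|\le z$ unless $\|\bar M^r\|$ exceeds $z/(2C_T)$ by time $T$. Until that happens $\bar S^r$ is bounded, again by \eqref{dev}. So each component of the stopped martingale has predictable quadratic variation at most $C/r$. By Freedman's exponential martingale inequality, the exceptional event has probability at most $Ce^{-crz^2}$. Stationarity now gives
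\[
\pi_r(z)\le\pi_r(2z)+Ce^{-crz^2},\qquad 0<z\le K .
\]
Iterating until the argument exceeds $K$, and using \eqref{far}, we obtain
\[
\pi_r(z)\le e^{-crK}+C\sum_{i\ge0}e^{-c4^irz^2}.
\]
Hence $\pi_r(z)\le Ce^{-crz^2}$ when $z\le K$ and $rz^2\ge1$. For $rz^2<1$ this bound is trivial. Together with \eqref{far}, it proves the theorem. \hfill$\Box$

\section{Diffusion scale analysis}\label{sec-diff}

We need two facts that hold for all parameter values.

\begin{lem}\label{lem-diff}
(i) Any weak limit of the stationary distributions of $\hat S^r$, along a sequence $r\to\infty$, is stationary for \eqref{sde}.

(ii) Equation \eqref{sde} has at most one stationary distribution, and such a distribution is equivalent to Lebesgue measure.
\end{lem}

\begin{proof}
(i) Suppose the initial states $\hat S^r(0)$ converge. By \eqref{dev} and the martingale estimate above, $\bar S^r\to0$ in probability, uniformly on compact time intervals. So the reflection term vanishes on such an interval with probability tending to one, and the event rates divided by $r$ converge to their values at $s^*$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $\sqrt r\bar M^r$ converges to the Brownian term in \eqref{sde}. Multiply \eqref{mart} by $\sqrt r$. Since $B$ is homogeneous and Lipschitz, $\hat S^r$ converges in distribution to $\hat S$. By conditioning, this extends to weakly convergent initial distributions, and stationarity passes to the limit.

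(ii) We have $d(\hat X+\gamma\hat Y)=-\epsilon\hat Y\,dt+dW_0$. The pair $(\hat Y,\hat N)$ has non-degenerate noise and a drift of linear growth. By Girsanov's theorem \cite[Corollary 3.5.16]{KS}, an equivalent change of measure on $[0,t]$ removes that drift. Under the new measure $(\int_0^t\hat Y,\hat Y(t),\hat N(t))$ is a non-degenerate Gaussian vector, and so is $\hat S(t)$. Thus all transition distributions, and hence all stationary distributions, are equivalent to Lebesgue measure. Distinct ergodic stationary distributions are mutually singular, so there is at most one.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}}

(i) By Theorem~\ref{th3}, in steady state $\pr\{\|\hat S^r\|>z\}\le Ce^{-cz}$ for all $r\ge1$. This gives tightness and uniform integrability of all powers. Now apply Lemma~\ref{lem-diff}.

(ii) We are in case 4 of Section~\ref{sec-pf1}, so \eqref{expand} holds. By Lemma~\ref{lem-diff}(i), it suffices to show that \eqref{sde} has no stationary distribution.

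Let $\varphi_t$ be the free flow. In the notation of Section~\ref{sec-cycles}, let $\Sigma$ be the planar sector $\{y=0,\ A>0,\ j_1\le p/A\le1\}$. The flow is transversal to $\Sigma$. So for small $t_0$, each point of the cone
\[
\mathcal C=\{\varphi_t(s):\ s\in\Sigma,\ |t|\le t_0\}
\]
has a unique such representation. Setting $A(\varphi_t(s))=A(s)$ defines a continuous homogeneous function on $\mathcal C$ that is comparable to the norm.

For $s\in\mathcal C$, let $T(s)$ be the time at which the free trajectory from $s$ completes the cycle that begins at the associated point of $\Sigma$. These times are continuous in $s$ and bounded away from $0$ and $\infty$. By \eqref{expand}, the points $\varphi_{T(s)}(s)/A(s)$ lie in a compact subset of the interior of $\mathcal C$ on which $A>1$. Hence there is $\eta>0$ with the following property. If $\hat S(0)=s\in\mathcal C$ and
\begin{equation}\label{track}
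\sup_{t\le T(s)}\|\hat S(t)-\varphi_t(s)\|\le\eta A(s),
\end{equation}
then $\hat S(T(s))\in\mathcal C$, $A(\hat S(T(s)))\ge(1+\eta)A(s)$, and $\|\hat S\|\ge cA(s)$ on $[0,T(s)]$.

By the inequalities of Gronwall and Doob, \eqref{track} fails with probability at most $C/A(s)^2$. Iterating with the strong Markov property, we get
\[
\pr_s\{\|\hat S(t)\|\to\infty\}\ge1-CA(s)^{-2}\sum_{i\ge0}(1+\eta)^{-2i}.
\]
This is positive on a non-empty open set of initial states. By Lemma~\ref{lem-diff}(ii), a stationary distribution would charge that set. But a stationary process cannot tend to infinity with positive probability. \hfill$\Box$

\section{Examples}\label{sec-ex}

\textbf{The original model.}
Let $\alpha=\delta=\theta=0$. Then \eqref{H} holds, so Theorems~\ref{th2}, \ref{th3} and~\ref{th4}(i) apply for all $\beta,\gamma,\epsilon>0$. For integer $\gamma$, the pair $(\hat Y,\hat X)$ is the linear diffusion of \cite{PS}, and its stationary $\hat Y$ is normal with mean $0$ and variance $\lambda/(\beta\gamma)$. So the scale $\sqrt r$ in Theorem~\ref{th3} cannot be improved. By convergence of moments and Little's law, the mean waiting times of customers and of agents are both asymptotic to $(2\pi\beta\gamma\Lambda)^{-1/2}$, for every $\epsilon>0$.

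\medskip\noindent\textbf{Failure of local stability.}
Let $\mu=1$ and $2g+\delta+\theta<\alpha$, and let $k=\beta\epsilon\to\infty$ with the other parameters fixed. Then \eqref{H} eventually fails. Start a free trajectory with $p=A=1$. By \eqref{dyn},
\[
u'=-ky-(g+\delta-\alpha)u\bone_{\{y<0\}}-(g+\theta)u\bone_{\{y>0\}}+m' .
\]
Thus $\sqrt k\,y(t/\sqrt k)$ converges to $-\sin t$ together with its derivative, and $m'=O(k^{-1/2})$ during the first cycle. Multiplying by $u$ and integrating over that cycle gives
\[
[u^2]=\pi k^{-1/2}\big(\alpha-2g-\delta-\theta+o(1)\big)>0 .
\]
So $A_+>P_+>P_-=A_-$ at $\chi_1$, and Lemma~\ref{lem-P} puts us in case 4. For large $\epsilon$ the chain is therefore stable at every arrival rate, yet by the proof of Theorem~\ref{th4}(ii) its stationary distributions are not tight on the diffusion scale.

\section{Discussion and further work}\label{sec-disc}

\textbf{Summary.}
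The feedback scheme is stable for any positive gains. Whether it also keeps the state within order $\sqrt\Lambda$ of the operating point is governed by the dynamics without the boundary. The condition $\beta\gamma+\delta\ge\alpha\mu$ is sufficient for this, whatever the value of $\epsilon$.

\medskip\noindent\textbf{Comment on the critical case.}
Theorem~\ref{th4} leaves out case 3 of Section~\ref{sec-pf1}, where a cone of periodic free trajectories exists. Local stability fails there, but we have not determined whether \eqref{sde} has a stationary distribution. This case cannot occur in the model of \cite{PS}.

\medskip\noindent\textbf{Future work.}
When local stability fails, the fluid-scaled stationary distributions remain tight by Theorem~\ref{th2}, and it would be interesting to identify their limits. Our proofs assume exponential response times and invitations that can be withdrawn. They do not cover general response times, or Scheme A of \cite{PS}, in which invitations are never withdrawn.

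\end{document}
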